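\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\Sn}[1]{\mathcal{S}_{#1}}
\newcommand{\ieq}{\sim_{\mathcal I}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\DD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{cortwo}{Corollary~\ref{cor:12}}
\newtheorem*{corthree}{Corollary~\ref{cor:123}}
\newtheorem*{genthm}{Theorem~\ref{thm:gen}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\title{Prefix exchanging for involutions without tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaggard proved that, in pattern avoidance by involutions, the prefix $12$
may be exchanged with $21$ and the prefix $123$ with $321$. His theorem
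holds for sets of patterns and for symmetric rook placements on any
self-conjugate Ferrers shape. We give a short, self-contained proof of the
whole theorem which uses no tableaux, growth diagrams or form of the
Robinson--Schensted correspondence.

Send rays north and east from each rook, and make them turn aside wherever
they would cross. A placement contains $321$ exactly when the two tracks
leaving some rook meet again. An induction on one corner box then matches
the $321$-avoiding placements with the Dyck paths inside the shape. The
construction treats rows and columns alike, so symmetric placements need no
separate argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

A permutation \textit{avoids} the pattern $\sigma\in\Sn{k}$ if no $k$ of its
entries, read from left to right, are in the same relative order as those of
$\sigma$. Write $I_n(\sigma)$ for the number of $\sigma$-avoiding
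involutions in $\Sn{n}$, and $\sigma\ieq\sigma'$ if
$I_n(\sigma)=I_n(\sigma')$ for all $n$. The patterns with \textit{prefix}
$\alpha\in\Sn{j}$ are the permutations
\[
\alpha\oplus\tau=\alpha_1\ldots\alpha_j\,(\tau_1+j)\ldots(\tau_l+j),
\qquad \tau\in\Sn{l},\quad l\geq0 .
\]
Two prefixes $\alpha,\beta\in\Sn{j}$ \textit{may be exchanged} if
$\alpha\oplus\tau\ieq\beta\oplus\tau$ for every $\tau$. This notion and the
following two results are due to Jaggard~\cite{Jag}.

\begin{cortwo}
One may exchange the prefix $12$ with $21$.
\end{cortwo}
\begin{corthree}
One may exchange the prefix $123$ with $321$.
\end{corthree}

Jaggard obtained both as special cases of theorems on rook placements, and
we reprove them in that generality. We write $(x,y)$ for the box in column
$x$ and row $y$, counting from the bottom left.

\begin{defn}\label{def:place}
A \textit{shape} is a finite set of boxes closed under moving south and
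west. A \textit{placement} on it is a set of dots in its boxes, at most one
in each row and column. The placement is \textit{full} if it uses every row
and column of the shape. The reflection $(x,y)\mapsto(y,x)$ takes a shape to
its \textit{conjugate} and a placement to its \textit{transpose}. Shapes
fixed by it are \textit{self-conjugate}, and placements fixed by it are
\textit{symmetric}.
\end{defn}

\begin{defn}
The \textit{apex} of a set of dots is the box in the column of its
easternmost dot and the row of its northernmost dot. An \textit{occurrence}
of $\sigma$ in a placement on $\lambda$ is a set of dots whose heights, read
from left to right, have pattern $\sigma$, and whose apex belongs to
$\lambda$. For a set $T$ of patterns, $\lambda_{\sym}(T)$ counts the
symmetric full placements on $\lambda$ with no occurrence of a member of
$T$.
\end{defn}

On the $n\times n$ square $SQ_n$, the symmetric full placements are the
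graphs of involutions, so $I_n(\sigma)=(SQ_n)_{\sym}(\{\sigma\})$. The
general statement is the following.

\begin{genthm}
Let $\alpha,\beta\in\Sn{j}$ be involutions such that
$\lambda_{\sym}(\{\alpha\})=\lambda_{\sym}(\{\beta\})$ for all
self-conjugate $\lambda$. For any set $T$ of permutations put
$T_\alpha=\{\alpha\oplus\tau:\tau\in T\}$, and define $T_\beta$ likewise.
Then $\mu_{\sym}(T_\alpha)=\mu_{\sym}(T_\beta)$ for all self-conjugate
$\mu$.
\end{genthm}

\noindent It applies to $12$ and $21$ (Theorem~\ref{thm:12}) and to $123$
and $321$ (Theorem~\ref{thm:123}). Nearly all of the difficulty lies in
checking the hypothesis for the second pair, and this is the step we
simplify. Earlier proofs need a long case analysis or the theory of the
Robinson--Schensted correspondence. Here the pattern $321$ is handled by two
elementary lemmas, Lemmas~\ref{lem:reunion} and~\ref{lem:corner}. No result
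from the literature is assumed.

Section~\ref{sec:back} collects some facts about shapes and compares our
proof with earlier ones. Section~\ref{sec:gen} proves
Theorem~\ref{thm:gen}. Sections~\ref{sec:12} and~\ref{sec:123} treat the two
pairs of prefixes, and Section~\ref{sec:conc} records the consequences for
short patterns.

\section{Background}\label{sec:back}

\subsection{General preliminaries}

When a shape $\lambda$ is regarded as a subset of $SQ_n$, we take
\textit{full} to mean that all $n$ rows and columns of $SQ_n$ are used. This
agrees with Definition~\ref{def:place} if $\lambda$ has $n$ rows and $n$
columns, and a self-conjugate shape always has equally many of each.

The \textit{border} of $\lambda\subseteq SQ_n$ is the path of east and south
steps, numbered $1,\ldots,2n$, which runs from the top left of $SQ_n$ to the
bottom right and separates $\lambda$ from the other boxes. We call $\lambda$
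a \textit{Dyck shape} if no initial part of its border has more south steps
than east steps. Equivalently, $\lambda$ contains all the antidiagonal boxes
$(x,n+1-x)$. The border has a \textit{peak at $i$} if step $i$ is east and
step $i+1$ is south. We use four standard facts.

\begin{enumerate}
\item[(F1)] Only Dyck shapes have full placements. Indeed, one of the
$n+1-x$ dots in columns $x,\ldots,n$ has height at least $n+1-x$.

\item[(F2)] A \textit{corner} of $\lambda$ is a box of $\lambda$ whose north
and east neighbors are not in $\lambda$. Corners correspond to peaks, the
corner $c=(x,y)$ giving a peak at $n+x-y$. Removing the box $c$ interchanges
the two steps of the peak and gives a shape $\lambda-c\subseteq SQ_n$.
Deleting the whole row and column of $c$ deletes these two steps and gives a
shape $\lambda/c\subseteq SQ_{n-1}$, which is Dyck if $\lambda$ is.

\item[(F3)] Deleting rows and columns does not change which sets of
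surviving dots are occurrences, since the apex of such a set also survives.

\item[(F4)] Noncrossing perfect matchings of $\{1,\ldots,2n\}$ correspond
bijectively to Dyck shapes in $SQ_n$: step $t$ is east when $t$ is the
smaller member of its pair. The matching contains the pair $\{i,i+1\}$
exactly when the border has a peak at $i$.
\end{enumerate}

\subsection{Pattern avoidance background}

Babson and West~\cite{BW} exchanged $123$ with $321$ for general
permutations, and Backelin, West and Xin~\cite{BWX} did the same for
$12\ldots k$ and $k\ldots21$. Jaggard~\cite{Jag} adapted the argument
of~\cite{BW} to involutions. His proof needs a transformation with six cases
for non-square shapes, and the Robinson--Schensted correspondence and
evacuation for square ones. Bousquet-M\'elou and Steingr\'\i msson~\cite{BMS}
extended his result to all $k$ by a long proof that the map of~\cite{BWX}
commutes with transposition; see also Bloom and Saracino~\cite{BS}.

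The simplest earlier proof known to us is Krattenthaler's~\cite{Kra}, which
also covers all $k$. It uses Fomin's local rules to encode a placement as a
sequence of partitions, conjugates these, and decodes by the inverse rules.
That this exchanges increasing and decreasing patterns is the content of the
theorems of Schensted and Greene, in their form for growth diagrams. A
recent algebraic proof of the theorem of~\cite{BWX}, by
Khoroshkin~\cite{Kho}, relies instead on Gr\"obner bases for matrix Schubert
varieties.

The two maps we use have appeared before. Chen, Deng, Du, Stanley and
Yan~\cite{CDDSY} used oscillating tableaux to give a bijection from
$3$-noncrossing matchings, that is, $321$-avoiding full placements, to pairs
of noncrossing Dyck paths. Bloom and Elizalde~\cite{BE} described it in
terms of placements and justified it with growth diagrams. Gao, Lam and
Xu~\cite{GLX} showed that the bijection of~\cite{CDDSY} can be computed by
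resolving crossings, and our map $\Phi$ is this resolution drawn on the
shape. For square shapes it is the familiar passage from $321$-avoiding
permutations to Temperley--Lieb diagrams. Our map $\Psi$ is a classical
encoding of $123$-avoiding permutations~\cite{Kra01}, and it is used on
general shapes for the pattern $213$ in~\cite{BE}.

Our contribution is the direct proof that $\Phi$ is a bijection, by the
criterion of Lemma~\ref{lem:reunion} and the induction of
Lemma~\ref{lem:corner}. This is what removes tableaux from the proof of
Jaggard's theorem. Sections~\ref{sec:gen} and~\ref{sec:12} are condensed
versions of arguments from~\cite{BW,BWX,Jag}, included so that the proof is
complete.

\section{The general machinery}\label{sec:gen}

\begin{theorem}\label{thm:gen}
Let $\alpha,\beta\in\Sn{j}$ be involutions such that
$\lambda_{\sym}(\{\alpha\})=\lambda_{\sym}(\{\beta\})$ for all
self-conjugate $\lambda$. For any set $T$ of permutations put
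$T_\alpha=\{\alpha\oplus\tau:\tau\in T\}$, and define $T_\beta$ likewise.
Then $\mu_{\sym}(T_\alpha)=\mu_{\sym}(T_\beta)$ for all self-conjugate
$\mu$.
\end{theorem}

\begin{proof}
A symmetric placement contains $\alpha\oplus\tau$ if and only if it contains
the inverse pattern $\alpha\oplus\tau^{-1}$, and similarly for $\beta$. So
we may assume that $T$ is closed under inverses.

For a symmetric full placement $P$ on $\mu$, let $W(P)$ consist of the boxes
of $\mu$ which have an occurrence of a member of $T$ strictly to their
northeast. (If $T$ contains the empty permutation, $W(P)=\mu$.) This is a
self-conjugate shape. An occurrence of $\alpha$ is the prefix of an
occurrence of a member of $T_\alpha$ exactly when its apex is in $W(P)$.
Hence $P$ avoids $T_\alpha$ if and only if its restriction to the shape
$W(P)$ avoids $\alpha$. The same holds for $\beta$.

Suppose that another symmetric full placement $P^*$ agrees with $P$ outside
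$W=W(P)$. If a box $c$ is outside $W$ or is a corner of $W$, then $P$ and
$P^*$ agree strictly northeast of $c$. So the shape $W(P^*)$ contains no box
outside $W$ and contains every corner of $W$; that is, $W(P^*)=W$.
Agreement outside $W(P)$ is therefore an equivalence relation.

Fix a class, and delete from $W$ the rows and columns of the dots outside
$W$. This leaves a self-conjugate shape $\lambda$, whose symmetric full
placements correspond to the members of the class. By (F3),
$\lambda_{\sym}(\{\alpha\})$ of the members avoid $T_\alpha$ and
$\lambda_{\sym}(\{\beta\})$ of them avoid $T_\beta$. These numbers are
equal, and we sum over the classes.
\end{proof}

Taking $T=\{\tau\}$ and $\mu=SQ_n$ gives the case of involutions.

\begin{cor}\label{cor:gen}
Prefixes $\alpha$ and $\beta$ satisfying the hypothesis of
Theorem~\ref{thm:gen} may be exchanged.\qed
\end{cor}

\section{The patterns $12$ and $21$}\label{sec:12}

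\begin{lemma}\label{lem:12}
A Dyck shape $\lambda$ has exactly one full placement avoiding $12$, and
exactly one avoiding $21$.
\end{lemma}

\begin{proof}
Two dots in increasing position always form an occurrence of $12$, so the
antidiagonal is the only $12$-avoiding full placement.

For $21$, the empty shape is trivial; otherwise choose a corner $c$. It must
hold a dot, or the dots in its row and column would form a $21$ with apex
$c$. A dot in $c$ belongs to no occurrence of $21$, since the apex would be
due north or due east of $c$. So we may pass to the Dyck shape $\lambda/c$
and use induction.
\end{proof}

\begin{theorem}\label{thm:12}
For every set $T$ of permutations and every self-conjugate shape $\mu$, we
have $\mu_{\sym}(T_{12})=\mu_{\sym}(T_{21})$.
\end{theorem}

\begin{proof}
Let $\lambda$ be self-conjugate. If it is Dyck, the two placements of
Lemma~\ref{lem:12} are symmetric, by their uniqueness. If not, it has no
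full placements. In both cases
$\lambda_{\sym}(\{12\})=\lambda_{\sym}(\{21\})$, and Theorem~\ref{thm:gen}
applies.
\end{proof}

\begin{cor}\label{cor:12}
One may exchange the prefix $12$ with $21$.\qed
\end{cor}

\section{The patterns $123$ and $321$}\label{sec:123}

For $\lambda\subseteq SQ_n$, let $\DD(\lambda)$ be the set of Dyck shapes in
$SQ_n$ which are contained in $\lambda$. Both patterns are counted by this
set.

\begin{lemma}\label{lem:main}
For each $\lambda\subseteq SQ_n$ there are bijections
\begin{align*}
\Psi&\colon\{\text{$123$-avoiding full placements on $\lambda$}\}
   \longrightarrow\DD(\lambda),\\
\Phi&\colon\{\text{$321$-avoiding full placements on $\lambda$}\}
   \longrightarrow\DD(\lambda).
\end{align*}
Under either map, transposing the placement conjugates its image.
\end{lemma}

\noindent We first draw the consequences, and prove the lemma afterwards.

\begin{theorem}\label{thm:123}
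For every set $T$ of permutations and every self-conjugate shape $\mu$, we
have $\mu_{\sym}(T_{123})=\mu_{\sym}(T_{321})$.
\end{theorem}

\begin{proof}
If $\lambda$ is self-conjugate, each bijection of Lemma~\ref{lem:main}
matches the symmetric placements with the self-conjugate members of
$\DD(\lambda)$. Thus $\lambda_{\sym}(\{123\})=\lambda_{\sym}(\{321\})$, and
Theorem~\ref{thm:gen} applies.
\end{proof}

\begin{cor}\label{cor:123}
One may exchange the prefix $123$ with $321$.\qed
\end{cor}

\subsection*{Proving Lemma~\ref{lem:main}}

For a full placement $P$, let $\Psi(P)$ be the smallest shape containing its
dots. It belongs to $\DD(\lambda)$ by (F1).

\begin{lemma}\label{lem:hull}
Each $\nu\in\DD(\lambda)$ equals $\Psi(P)$ for exactly one $123$-avoiding
full placement $P$ on $\lambda$.
\end{lemma}

\begin{proof}
We have $\Psi(P)=\nu$ exactly when $P$ lies in $\nu$ and has a dot in every
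corner of $\nu$. Then no dot is northeast of a corner dot, and every other
dot is strictly southwest of a corner dot. So $P$ avoids $123$ if and only
if the other dots avoid $12$. These dots form an arbitrary full placement on
the shape left by deleting the rows and columns of all corners of $\nu$.
That shape is Dyck by (F2), so Lemma~\ref{lem:12} leaves exactly one choice.
\end{proof}

We turn to $321$. Given a full placement $P$ on $\lambda$, draw a ray north
and a ray east from each dot to the border. Exactly one ray ends at each
border step. Call a box a \textit{crossing} if two rays cross in it, that
is, if the dot in its row is to its west and the dot in its column is to its
south. Now replace every crossing by two turns, so that
\begin{center}
\textit{what enters from the west leaves to the north,\\
and what enters from the south leaves to the east.}
\end{center}
The rays become $2n$ \textit{tracks}. Each starts at a dot, moves only north
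and east, turns at every crossing it enters, and ends at a border step.

Pair two border steps if their tracks start at the same dot. Tracks from
different dots are disjoint, so this is a noncrossing matching $M(P)$ of
$\{1,\ldots,2n\}$. Let $\Phi(P)$ be the Dyck shape which corresponds to
$M(P)$ by (F4).

\begin{ex}
Figure~\ref{fig:tracks} shows the involution $35142$ on the shape with row
lengths $(5,5,5,5,4)$. It avoids $321$ there, because the apex of $542$ is
missing. Its tracks give the pairs $\{1,4\}$, $\{2,3\}$, $\{5,6\}$,
$\{7,10\}$, $\{8,9\}$, so its image under $\Phi$ is $(5,5,3,2,2)$. The
$123$-avoiding placement with the same image under $\Psi$ is the involution
$45312$.
\end{ex}

\begin{figure}[ht]
\centering
\newcommand{\boardgrid}{%
  \foreach \y/\len in {1/5,2/5,3/5,4/5,5/4}{
    \foreach \x in {1,...,\len}{
      \draw[gray!60] (\x-.5,\y-.5) rectangle (\x+.5,\y+.5);}}}
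\begin{tikzpicture}[scale=.66]
\begin{scope}
  \boardgrid
  \draw[thick] (1,5.5)--(1,3)--(5.5,3);
  \draw[thick] (2,5.5)--(2,5)--(4.5,5);
  \draw[thick] (3,5.5)--(3,1)--(5.5,1);
  \draw[thick] (4,5.5)--(4,4)--(5.5,4);
  \draw[thick] (5,4.5)--(5,2)--(5.5,2);
  \foreach \x/\y in {1/3,2/5,3/1,4/4,5/2}{\fill (\x,\y) circle (.16);}
\end{scope}
\begin{scope}[xshift=6.5cm]
  \boardgrid
  \begin{scope}[thick,rounded corners=6pt]
    \draw (1,3)--(1,5.5); \draw (1,3)--(3,3)--(3,5)--(4,5)--(4,5.5);
    \draw (2,5)--(2,5.5); \draw (2,5)--(3,5)--(3,5.5);
    \draw (4,4)--(4,5)--(4.5,5); \draw (4,4)--(5,4)--(5,4.5);
    \draw (5,2)--(5,3)--(5.5,3); \draw (5,2)--(5.5,2);
    \draw (3,1)--(3,3)--(5,3)--(5,4)--(5.5,4); \draw (3,1)--(5.5,1);
  \end{scope}
  \foreach \x/\y in {1/3,2/5,3/1,4/4,5/2}{\fill (\x,\y) circle (.16);}
  \foreach \x in {1,2,3,4}{\node at (\x,5.85) {\scriptsize\x};}
  \node at (4.72,5.2) {\scriptsize 5};
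  \node at (5.15,4.78) {\scriptsize 6};
  \foreach \y/\num in {4/7,3/8,2/9,1/10}{\node at (5.9,\y) {\scriptsize\num};}
\end{scope}
\begin{scope}[xshift=13.4cm]
  \fill[gray!25] (.5,.5)--(.5,5.5)--(2.5,5.5)--(2.5,3.5)--(3.5,3.5)
     --(3.5,2.5)--(5.5,2.5)--(5.5,.5)--cycle;
  \boardgrid
  \draw[very thick] (.5,5.5)--(2.5,5.5)--(2.5,3.5)--(3.5,3.5)
     --(3.5,2.5)--(5.5,2.5)--(5.5,.5);
  \foreach \x/\y in {1/4,2/5,3/3,4/1,5/2}{\fill (\x,\y) circle (.16);}
\end{scope}
\end{tikzpicture}
\caption{The rays of $35142$ (left), its tracks (center), and the resulting
Dyck shape with the placement $45312$ (right).}\label{fig:tracks}
\end{figure}

Call a crossing a \textit{reunion} if both tracks of one dot pass through
it.

\begin{lemma}\label{lem:reunion}
A full placement contains $321$ if and only if it has a reunion.
\end{lemma}

\begin{proof}
Suppose that both tracks of the dot $d$ reach the crossing $c$. One starts
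north and the other east, so $c$ is strictly northeast of $d$, and both
tracks turn before reaching it. The first turn of the northbound track is in
the row of a dot $a$ northwest of $d$. The first turn of the eastbound track
is in the column of a dot $b$ southeast of $d$. The apex of $a,d,b$ is
weakly southwest of $c$, so these dots are an occurrence of $321$.

Conversely, choose an occurrence $a,d,b$ of $321$, listed from left to
right, whose apex $c=(x,y)$ has $x+y$ minimal. Then $a$ is in the row of $c$
and $b$ is in its column. Let $Q$ be the set of dots strictly southwest of
$c$; it contains $d$. By minimality, the dots of $Q$ east of $a$ form an
increasing sequence, and so do the dots of $Q$ north of $b$.

Let $e$ be the easternmost dot of $Q$. Both $d$ and $e$ lie east of $a$, so
$e$ is at least as high as $d$, and hence north of $b$. Since the dots of
$Q$ north of $b$ increase, $e$ is also the northernmost dot of $Q$.

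It follows that each row strictly between those of $e$ and $c$ has its dot
east of $c$, and each column strictly between them has its dot north of $c$.
So these rows and columns contain no crossing within the rectangle spanned
by $e$ and $c$. The northwest, southeast and northeast boxes of this
rectangle are crossings, because $a$ is west of $e$ and $b$ is south of $e$.
The two tracks of $e$ therefore run around the rectangle and meet in $c$.
\end{proof}

\begin{lemma}\label{lem:corner}
The map $\Phi$ is a bijection from the full placements on $\lambda$ without
reunions onto $\DD(\lambda)$.
\end{lemma}

\begin{proof}
We use induction on the number of boxes of $\lambda$, for all $n$ at once.
If $\lambda$ is not Dyck, both sets are empty, and if $n=0$, both have one
element. Otherwise choose a corner $c$ of $\lambda$, with its peak at $i$.
We show that the placements with a dot in $c$ correspond to the members of
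$\DD(\lambda)$ with a peak at $i$, and the other placements to the other
members.

\medskip\noindent\textit{Placements with a dot in $c$.}
The tracks of this dot end immediately, at steps $i$ and $i+1$, and its row
and column contain no crossing. Deleting that row and column identifies the
reunion-free placements of this kind with the reunion-free full placements
on $\lambda/c$. Its effect on $M(P)$ is to delete the pair $\{i,i+1\}$. By
induction, $\Phi$ maps these placements bijectively onto the shapes obtained
by inserting a peak at $i$ into the border of a member of $\DD(\lambda/c)$.
The same insertion turns $\lambda/c$ into $\lambda$, so these shapes are
exactly the members of $\DD(\lambda)$ with a peak at $i$.

\medskip\noindent\textit{Placements with no dot in $c$.}
These are the full placements on $\lambda-c$, and for each of them $c$ is a
crossing. Steps $i$ and $i+1$ of the border of $\lambda-c$ are the west and
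south sides of $c$. The turns in $c$ join them, respectively, to the north
and east sides of $c$, which are steps $i$ and $i+1$ of the border of
$\lambda$. Thus $M(P)$ is the same on both shapes, and $c$ is a reunion
exactly when $\{i,i+1\}\in M(P)$. By induction and (F4), $\Phi$ maps the
placements of this kind with no reunion in $\lambda$ bijectively onto the
members of $\DD(\lambda-c)$ with no peak at $i$. These are all the members
of $\DD(\lambda)$ with no peak at $i$, because a subshape of $\lambda$ which
contains $c$ has $c$ as a corner.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The map $\Psi$ is a bijection by Lemma~\ref{lem:hull}, and $\Phi$ is one by
Lemmas~\ref{lem:reunion} and~\ref{lem:corner}. Transposing $P$ clearly
conjugates $\Psi(P)$. Transposition also preserves the turning rule and
renumbers border step $t$ as $2n+1-t$, so it reverses $M(P)$. The border of
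$\Phi(P)$ is then read backwards with east and south interchanged, which
gives the conjugate shape.
\end{proof}

\section{Consequences for avoided patterns}\label{sec:conc}

Rotating graphs through a half turn preserves involutions, so every pattern
is $\ieq$-equivalent to its reverse complement. Combining this with
Corollaries~\ref{cor:12} and~\ref{cor:123} recovers the equivalences drawn
in~\cite{Jag}.

\begin{cor}
In $\Sn{4}$ we have
\[
1432\ieq3214\ieq1234\ieq2134\ieq1243\ieq2143 .
\]
In $\Sn{5}$ we have $12453\ieq21453$, $12435\ieq21435$, and
\[
21543\ieq12543\ieq32145\ieq12345\ieq21345\ieq12354\ieq21354 .
\]
\end{cor}

\noindent The relation $1234\ieq1432$ is the conjecture of Guibert whose
proof in~\cite{Jag} completed the classification of $\Sn{4}$.

Our proof also identifies the common value of $\lambda_{\sym}(\{123\})$ and
$\lambda_{\sym}(\{321\})$ as the number of self-conjugate Dyck shapes inside
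$\lambda$. Without the restriction to symmetric placements,
Lemma~\ref{lem:main} gives the equality of Babson and West~\cite{BW} for
every shape.

The argument covers all the prefixes treated in~\cite{Jag}, but a reunion
detects only decreasing patterns of length three. For the later extension to
$12\ldots k$ and $k\ldots21$ with $k\geq4$ we have nothing simpler to offer
than~\cite{Kra}.

\end{document}
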